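# Anchored scenarios and applications to the transposition distance of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we compare sorting by transpositions with sorting by arbitrary 3-cycles, where the intermediate permutations may have many cycles. We prove that if $m$ such moves sort a permutation, and some $k$ points meet every intermediate cycle, then $(1+o(1))m+2k$ transpositions sort it. As a first application, we obtain lower bounds which start at the Bafna–Pevzner bound and converge to the transposition distance uniformly over all permutations. Namely, forbidding only the intermediate cycles of length less than $L$ determines the distance up to $\varepsilon(L)n$, where $\varepsilon(L)\to0$. As a second application, we show that the Bafna–Pevzner bound is exact up to $o(n)$ unless the digraph of consecutive positions and consecutive values has linearly many disjoint short cycles. In particular, this holds for every permutation with $o(n)$ descents. Finally, we sort any permutation of length $n$ together with its inverse by $n+1$ transpositions.

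## 1 Introduction

Let $s=a_1a_2\cdots a_n$ be a permutation of $[n]=\{1,\dots,n\}$ in one-line form. A *transposition* exchanges two adjacent blocks of $s$, and $td(s)$ is the least number of transpositions that turn $s$ into $12\cdots n$. Following Chen and Reidys [4], put $[n]^*=\{0,1,\dots,n\}$ and
$$\bar s=(0\ a_1\ \cdots\ a_n),\qquad \hat e_n=(0\ 1\ \cdots\ n),\qquad p_t=\hat e_n^{-1}.$$
We write $N=n+1$ and compose permutations from right to left. The numbers of cycles, odd cycles and even cycles of $\pi$ are denoted by $C(\pi)$, $C_{odd}(\pi)$ and $C_{ev}(\pi)$. All constants implied by $O(\cdot)$ are absolute.

Bafna and Pevzner [2] proved that
$$td(s)\ \ge\ bp(s):=\frac{N-C_{odd}(p_t\bar s)}{2}.$$
A transposition multiplies $\bar s$ by a 3-cycle in such a way that the product is again an $N$-cycle. If this last requirement is dropped, the distance becomes exactly $bp(s)$, see Mira and Meidanis [11] and, in the language of 3-breaks, Alekseyev and Pevzner [1]. The difficulty of the problem thus lies in one global condition: every intermediate permutation must be a single cycle.

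This condition matters. Bulteau, Fertin and Rusu [3] showed that computing $td(s)$ is NP-hard. Silva, Kowada and Walter [13] showed that $td(s)/bp(s)$ can be $11/8$ for arbitrarily long permutations, and called for new lower bounds. Using plane permutations, Chen and Reidys [4] had introduced a free parameter into the Bafna–Pevzner bound and asked whether it could improve that bound.

We will show that the global condition can be replaced, at negligible cost and for every permutation, by the absence of *short* cycles. This leads to lower bounds that capture $td(s)$ to first order, and to a general criterion for $td(s)=bp(s)+o(n)$.

We do not determine the transposition diameter $\max_s td(s)$, for which the published bounds are $n/2+O(1)$ from below and $2n/3+O(1)$ from above [6, 7, 9, 12]. Our results do show that a permutation exceeding $n/2$ by a linear amount must contain linearly many short cycles in the sense of Section 5.

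The paper is organized as follows. In Section 2, we introduce anchored scenarios and prove three lemmas on reordering and executing their moves.

In Section 3, we prove the main result, Theorem 1. It converts a scenario with $m$ moves and $k$ anchors into $m+2k+O(m/(\log m)^{1/3})$ transpositions.

In Section 4, we show that the parameter of [4] never improves $bp(s)$, and we derive the convergent lower bounds. In Section 5, we bound $td(s)-bp(s)$ in terms of short directed cycles. In Section 6, we study the union of a permutation and its inverse.

## 2 Anchored scenarios

We view a permutation $\mu$ of a finite set $X$ as the digraph with edges $x\to\mu(x)$, and call it a *long cycle* if $C(\mu)=1$. A *move* replaces $\mu$ by $\mu t$, where $t$ is a 3-cycle. It changes exactly the three edges leaving the support of $t$.

**Observation.** Let $\nu=(a\,P\,b\,Q\,c\,R)$ be a long cycle, where $P,Q,R$ are possibly empty words. Then
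$$\nu\,(a\ b\ c)=(a\,Q\,c\,P\,b\,R),\qquad \nu\,(a\ c\ b)=(a\,R)(P\,b)(Q\,c).\tag{1}$$

We say that $(a\ b\ c)$ *agrees* with $\nu$. The agreeing moves are precisely the transpositions. For long cycles $\sigma,\tau$, let $td(\sigma,\tau)$ be the least number of transpositions leading from $\sigma$ to $\tau$, so that $td(s)=td(\bar s,\hat e_n)$.

**Definition 1.** A *scenario* of length $m$ is a sequence of permutations $\mu_0,\dots,\mu_m$ with $\mu_i=\mu_{i-1}t_i$ for 3-cycles $t_i$. A set $Z\subseteq X$ *anchors* a permutation if it meets all of its cycles. It anchors a scenario if it anchors every $\mu_i$.

In biological terms, cutting at $k$ anchors produces $k$ linear chromosomes, and an anchored scenario never creates a circular one.

**Example 1.** For $s=4321$ we have $bp(s)=2$ and $td(s)=3$. The moves $(0\ 2\ 4)$ and $(4\ 1\ 3)$ give the scenario
$$(0\ 4\ 3\ 2\ 1),\qquad(0\ 1)(2\ 3)(4),\qquad(0\ 1\ 2\ 3\ 4),$$
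which is anchored by $\{0,2,4\}$.

Let $h(\mu,\nu)$ be the number of points $x$ with $\mu(x)\ne\nu(x)$. This metric is invariant under left and right multiplication. For $Y\subseteq X$, let $\mu|_Y$ be obtained by deleting the points outside $Y$ from the cycles of $\mu$. We will use
$$h(\mu|_Y,\nu|_Y)\le h(\mu,\nu),\qquad(\mu g)|_Y=\mu|_Y\,g,\qquad(g\mu)|_Y=g\,\mu|_Y,$$
where $g$ is supported on $Y$. Note also that if $\psi$ is supported on $Z$, then $\mu$ and $\psi\mu$ have the same edges into $X\setminus Z$. In particular, $Z$ anchors one of them if and only if it anchors the other.

**Lemma 1.** *Let $\sigma,\tau$ be long cycles on $X$.*

(a) *$td(\sigma,\tau)\le h(\sigma,\tau)$.*

(b) *If $Z$ anchors $\mu$, there is a $\psi$ supported on at most $C(\mu)$ points of $Z$ such that $\psi\mu$ is a long cycle.*

(c) *For nonempty $Y\subseteq X$ we have $td(\sigma|_Y,\tau|_Y)\le td(\sigma,\tau)$, with equality if $\sigma^{-1}\tau$ is supported on $Y$.*

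*Proof.* (a) Call $x$ wrong if $\sigma(x)\ne\tau(x)$. If $a$ is wrong, so is $b=\sigma^{-1}\tau(a)$. The $\sigma$-path from $\sigma(b)$ to $a$ contains a wrong point $c\neq a$, since otherwise it would close up to a cycle of $\tau$ missing $b$. The move $(a\ b\ c)$ agrees with $\sigma$, corrects $a$, and changes only edges leaving wrong points. Now use induction.

(b) Choose a point of $Z$ in each cycle, and let $\psi$ permute these points cyclically.

(c) A transposition on $X$ induces a transposition or the trivial operation on $Y$. Conversely, a 3-cycle supported on $Y$ agrees with a long cycle $\nu$ whenever it agrees with $\nu|_Y$. Under the extra hypothesis we have $(\sigma|_Y)^{-1}\tau|_Y=\sigma^{-1}\tau$, so the moves leading from $\sigma|_Y$ to $\tau|_Y$ also lead from $\sigma$ to $\tau$. ∎

Call a scenario *disjoint* if the supports of its moves partition $X$. The moves then commute, and for a set $D$ of moves we write $t_D$ for their product. The next lemma is a version of the usual reduction to simple permutations [7, 10], carried out along a given scenario.

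**Lemma 2.** *Let the long cycles $\sigma,\tau$ be joined by a scenario of length $m\ge1$ anchored by $k$ points. Then there are long cycles $\sigma',\tau'$ with $td(\sigma,\tau)\le td(\sigma',\tau')$, joined by a disjoint scenario of length $m$ anchored by at most $k$ points.*

*Proof.* Let $Y$ be the set of pairs $(x,i)$ with $x$ in the support of $t_i$. Form a long cycle $\hat\sigma$ on $X\cup Y$ by inserting into $\sigma$, immediately after each $x$, the points $(x,i)$ in decreasing order of $i$. Let $\hat t_i$ be the 3-cycle $(x,i)\mapsto(t_i(x),i)$, and put $\hat\mu_j=\hat\sigma\hat t_1\cdots\hat t_j$.

Follow $\hat\mu_j$ from a point of $X$ until it returns to $X$. This applies $t_j,t_{j-1},\dots,t_1$ and finally $\sigma$ to the first coordinate, so $\hat\mu_j|_X=\mu_j$. The second coordinate decreases along every edge inside $Y$. Hence each cycle of $\hat\mu_j$ meets $X$ and therefore contains an anchor. It also follows that $\hat\mu_m$ is a long cycle.

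Edges leaving $X$ never change. We may thus replace each anchor by the first point of $Y$ following it in $\hat\sigma$. The permutations $\hat\mu_j|_Y$ form the required scenario, and the inequality follows by applying Lemma 1(c) to $X$ and to $Y$. ∎

We next arrange the moves into large batches which do not interact.

**Definition 2.** Suppose $Z$ anchors $\mu$. A *$Z$-track* of $\mu$ is a directed path of positive length, possibly closed, whose ends lie in $Z$ and whose interior points do not. The tracks partition the edges of $\mu$. A move *cuts* the tracks containing the three edges that it changes.

The use of binary digits in the following proof is Valiant's depth reduction [14], see also Erdős, Graham and Szemerédi [8].

**Lemma 3.** *Consider a disjoint scenario of length $m$, starting at $\sigma$ and anchored by $k$ points. Let $b=\lceil\log_2m\rceil$, let $1\le r\le b$ be an integer, and let $0<\varepsilon\le1$. There is a set $Z$ with*
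$$|Z|\le k+3\varepsilon m+\frac{6rm}{\varepsilon b}$$
*and a partition of the moves into batches $B_1,\dots,B_q$, with $q\le2m/2^r$ and $|B_j|\le2^r$, such that the permutations $\lambda_j=\sigma t_{B_1}\cdots t_{B_j}$ satisfy:*

(i) *$Z$ anchors $\lambda_{j-1}t_B$ for every $B\subseteq B_j$;*

(ii) *no $Z$-track of $\lambda_{j-1}$ is cut by two moves of $B_j$.*

*Proof.* Add each of the $3m$ points to the given anchors independently with probability $\varepsilon$, obtaining $Z_1$. The $Z_1$-track through a fixed edge of a fixed $\mu_i$ has at most $2/\varepsilon$ interior points in expectation. Let $W$ be the sum of these numbers of interior points over the $3m$ edges changed by the moves, each taken just before its move. We can fix $Z_1$ so that
$$|Z_1|+\frac rbW\le k+3\varepsilon m+\frac{6rm}{\varepsilon b}.$$

Form a directed multigraph on the moves. Whenever a $Z_1$-track is created by $t_i$ and is next cut by $t_{i'}$, draw an arc from $t_i$ to $t_{i'}$, weighted by the number of interior points of the track. The total weight is at most $W$.

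Label $t_i$ by the $b$-digit binary expansion of $i-1$. The *class* of an arc is the most significant position in which the labels of its ends differ. Choose the $r$ classes of least weight. Let $Z$ consist of $Z_1$ and the interior points of all tracks whose arcs lie in these classes. Then $|Z|\le|Z_1|+rW/b$.

The *level* of a move is the number obtained by deleting the $r$ chosen positions from its label. It increases strictly along every arc outside the chosen classes. Let the batches be the nonempty levels, in increasing order. Their number and sizes are as stated.

For $y\notin Z$, let $I(y)$ be the sequence of those moves that cut the current $Z_1$-track of $y$ in the original scenario. Consecutive members of $I(y)$ are joined by an arc whose track has $y$ as an interior point. Since $y\notin Z$, the level increases strictly along $I(y)$.

Fix $B\subseteq B_j$, and put $D=B_1\cup\dots\cup B_{j-1}\cup B$ and $\lambda=\sigma t_D$. Then $D$ meets $I(y)$ in an initial segment. Let $T(y)$ be the $Z_1$-track of $y$ in the original scenario just after this segment, or in $\sigma$ if the segment is empty. We make two observations.

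- The edges of $\lambda$ entering and leaving $y$ are those of $T(y)$. Indeed, by disjointness each of these two edges is changed by exactly one move. That move belongs to $I(y)$, and it lies in $D$ exactly when it belongs to the initial segment.
- If $y'\notin Z$ is an interior point of $T(y)$, then $T(y')=T(y)$. Indeed, the move creating $T(y)$, if any, lies in $D$, and the move cutting it, if any, does not. This locates the end of the initial segment of $I(y')$.

Consequently, following $\lambda$ from $y$ in either direction, we stay on $T(y)$ until we meet $Z$. The ends of $T(y)$ lie in $Z$, which proves (i).

For (ii), take $B=\varnothing$. A $Z$-track with only one edge is cut by only one move. Any other $Z$-track is contained in a track $T$ that equals $T(y)$ for all of its interior points $y$. A move of $B_j$ cutting this $Z$-track changes an edge at some such $y$, so it belongs to $I(y)$. As levels increase strictly, it is the first member of $I(y)$ outside $D$. It is therefore the unique move that cuts $T$ in the original scenario. ∎

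The moves of a batch need not agree with the long cycle at hand. The next lemma corrects many of them at a bounded cost. Its second case iterates the fact, used in [2], that a transposition reverses the orientation of a triple interleaved with it.

**Lemma 4.** *Let $\nu$ be a long cycle divided into three intervals. Suppose each of $J$ disjoint 3-cycles has one point in each interval. After at most four preparatory transpositions, at least $(J/2)^{1/4}-1$ of these 3-cycles can be applied successively as transpositions.*

*Proof.* At least half of the 3-cycles agree with $\nu$, or at least half do not. Within this half, apply the Erdős–Szekeres theorem twice. We obtain $j\ge(J/2)^{1/4}$ moves, numbered so that their points occur in increasing or in decreasing order of the index within each interval.

*Case 1: the three directions are not all equal.* If the moves do not agree with $\nu$, exchange two of the intervals, after which they do. Renaming the intervals and reversing the numbering if necessary, the moves are $(a_i\ b_i\ c_i)$ and their points have the cyclic order
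$$a_1\cdots a_j\ \ b_1\cdots b_j\ \ c_j\cdots c_1.$$
The first move cuts the cycle just after $a_1$, $b_1$ and $c_1$. One of the three resulting blocks contains no point of the other moves. The cyclic order of those points is therefore unchanged, and we can apply all $j$ moves in turn.

*Case 2: the directions are equal*, say increasing. Take the first $\lfloor j/2\rfloor$ moves as one family and the next $\lfloor j/2\rfloor$ as a second. Write $\nu=(P_1P_2Q_1Q_2R_1R_2)$, where the blocks with subscript $i$ contain the points of family $i$. Exchange $Q_2$ and $R_2$, which takes at most four transpositions by Lemma 1(a).

The points of the unused moves now form six runs that alternate between the two families. Each run contains one point of each unused move of its family, in increasing order. Moreover, one family agrees with the current cycle and the other does not.

Apply the first unused move of the agreeing family. Each of its three blocks contains one run of each family, and the cyclic order of the blocks is reversed. The description above therefore remains true, with the two families interchanged. We can thus alternate until both are exhausted. ∎

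**Lemma 5.** *There is an absolute constant $c$ with the following property. Let $0<\varepsilon\le1$ and $K\ge2^{c/\varepsilon}$, and let $B$ be a set of $K$ 3-cycles whose supports partition a set $Y$. Call a permutation $\alpha$ of $Y$* good *if every long cycle $\nu$ with $h(\nu,\alpha)\le K^{0.9}$ can be transformed, by at most $(1+\varepsilon)K$ transpositions, into a long cycle $\nu'$ with*
$$h(\nu',\nu t_B)\le6\varepsilon K.$$
*Then a uniformly random $\alpha$ is good with probability at least $1-2^{-K}$.*

*Proof.* Put $Q=\lceil3\cdot2^{8/\varepsilon}\rceil$. By choosing $c$ large, we may assume that $K$ exceeds any given constant and that
$$K^{0.9}\le\varepsilon K,\qquad \frac{\varepsilon K}{2Q^3}\ge K^{0.8}.$$
Consider all pairs $(D,g)$ with $D\subseteq B$, $|B\setminus D|\ge\varepsilon K$, and $g$ a permutation of $Y$ satisfying $h(g,t_D)\le4K^{0.9}$. There are at most $2^K(3K)^{8K^{0.9}}\le4^K$ such pairs. Say that a pair *fails* if $\alpha g$ is a long cycle and no division of it into three intervals gives at least $K^{0.8}$ moves of $B\setminus D$ a point in each interval.

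Fix a pair and condition on $\alpha g$ being a long cycle. This cycle is uniform, so we may generate it by placing the points of $Y$ independently and uniformly on a circle. Divide the circle into $Q$ equal arcs. Independently for each move, two of its points share an arc with probability at most $3/Q$. The probability that this happens for at least $\varepsilon K/2$ moves is at most
$$2^K(3/Q)^{\varepsilon K/2}\le8^{-K}.$$
Otherwise at least $\varepsilon K/2$ moves of $B\setminus D$ occupy three distinct arcs. At least $K^{0.8}$ of them then occupy the same three arcs, and the pair does not fail. So with probability at least $1-2^{-K}$, no pair fails.

Suppose no pair fails, and let $\nu$ be as in the statement. We apply Lemma 4 in rounds. Let $D$ be the set of moves of $B$ applied so far, and let $e$ be the number of preparatory transpositions so far. The current long cycle $\nu'$ satisfies $h(\nu',\nu t_D)\le3e$.

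As long as $e\le K^{0.9}$ and $|B\setminus D|\ge\varepsilon K$, the pair $(D,\alpha^{-1}\nu')$ is among those considered. Lemma 4 then enlarges $D$ by at least $K^{0.2}/2$ and increases $e$ by at most four. There are at most $2K^{0.8}$ rounds, so $e\le8K^{0.8}\le K^{0.9}$ throughout. The process therefore ends with $|B\setminus D|<\varepsilon K$. It has used at most $K+e$ transpositions, and $h(\nu',\nu t_B)\le3\varepsilon K+3e\le6\varepsilon K$. ∎

## 3 From anchored scenarios to transpositions

We now combine these lemmas. The idea is to reconnect the tracks at the anchors by a single random permutation. This is paid for only at the beginning and at the end, yet it randomizes the order of the tracks for every batch.

**Theorem 1.** *Let the long cycles $\sigma,\tau$ be joined by a scenario of length $m$ anchored by $k$ points. Then*
$$td(\sigma,\tau)\le m+2k+O\!\left(\frac{m}{(\log(m+2))^{1/3}}\right).$$

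*Proof.* Lemma 1(a) gives $td(\sigma,\tau)\le3m$, so we may assume that $m$ is large. By Lemma 2, we may assume that the scenario is disjoint. Put
$$\varepsilon=(\log_2m)^{-1/3},\qquad r=\lceil(c+1)/\varepsilon\rceil,\qquad R=2^r.$$
Then $\varepsilon R\ge2^{c/\varepsilon}$, and $R$ grows faster than every power of $\log m$. Lemma 3 provides a set $Z$ with $|Z|\le k+O(\varepsilon m)$, batches $B_1,\dots,B_q$ with $q\le2m/R$, and permutations $\lambda_0=\sigma,\dots,\lambda_q=\tau$.

Let $\varphi$ be a uniformly random permutation of $Z$, fixing all other points, and put $c_j=C(\varphi\lambda_j)$. The set $Z$ anchors $\varphi\lambda_j$, and $(\varphi\lambda_j)|_Z=\varphi\,\lambda_j|_Z$ is uniform. Hence
$$\mathbb E\,c_j\le1+\ln(3m).\tag{2}$$
By Lemma 1(b), there are long cycles $\nu_j=\psi_j\lambda_j$ with $\psi_j$ supported on $Z$ and $h(\psi_j,\varphi)\le c_j$. By Lemma 1(a),
$$td(\sigma,\nu_0)+td(\nu_q,\tau)\le2|Z|.\tag{3}$$

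Fix $j\ge1$. Let $B''$ consist of the moves of $B_j$ that cut three different $Z$-tracks of $\lambda_{j-1}$, and let $B'=B_j\setminus B''$.

*Claim 1. Starting from $\nu_{j-1}$, the moves of $B'$ can be applied successively as transpositions.*

Suppose we have reached the long cycle $\psi_{j-1}\lambda$, where $\lambda=\lambda_{j-1}t_B$ and $B\subsetneq B'$. Let $t\in B'\setminus B$. By Lemma 3(ii), the tracks cut by $t$ are still tracks of $\lambda$, and one of them is cut at least twice.

Let $x,y$ be the tails of two successive cut edges on that track. The path from $\lambda(x)$ to $y$ avoids $Z$. It therefore also follows $x$ in $\psi_{j-1}\lambda$. If $t$ did not agree with this long cycle, then (1) would give $t(y)=x$. The path would then close up to a cycle of $\lambda t$ avoiding $Z$, contrary to Lemma 3(i). This proves the claim.

We have thus reached $\nu=\psi_{j-1}\lambda'$, where $\lambda'=\lambda_{j-1}t_{B'}$, and
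$$h(\nu,\varphi\lambda')\le c_{j-1},\qquad h(\nu t_{B''},\nu_j)\le c_{j-1}+c_j.\tag{4}$$
Let $K=|B''|\le R$, and let $Y$ be the union of the supports of the moves in $B''$. None of $K$, $Y$ and $\lambda'$ depends on $\varphi$.

*Claim 2. The permutation $\alpha=(\varphi\lambda')|_Y$ is uniform.*

By Lemma 3(ii), the edges leaving $Y$ lie on $3K$ distinct tracks of $\lambda'$. Let $z(y)$ be the initial point of the track containing the edge leaving $y$. The injection $y\mapsto z(y)$ identifies $\alpha$ with $(\varphi\lambda')|_{z(Y)}$. This permutation is obtained by deleting a fixed set of points from the cycles of the uniform permutation $(\varphi\lambda')|_Z$. It is therefore uniform, as claimed.

In all cases, (4) and Lemma 1(a) give
$$td(\nu,\nu_j)\le3K+c_{j-1}+c_j.\tag{5}$$
We use this bound if $K<\varepsilon R$. Suppose instead that $K\ge\varepsilon R$. By Lemma 5, (2) and Markov's inequality, $\alpha$ is good and $c_{j-1}\le K^{0.9}$, except with probability at most
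$$2^{-K}+\frac{1+\ln(3m)}{K^{0.9}}\le\varepsilon.$$
In the exceptional case we use (5) again. Otherwise $h(\nu|_Y,\alpha)\le K^{0.9}$, and we apply to $\nu$ the moves that Lemma 5 provides for $\nu|_Y$. They are transpositions, and they lead to a long cycle within distance $6\varepsilon K$ of $\nu t_{B''}$. Hence
$$td(\nu,\nu_j)\le K+7\varepsilon K+c_{j-1}+c_j.$$
Combining the cases with Claim 1 and (2), we obtain
$$\mathbb E\,td(\nu_{j-1},\nu_j)\le|B_j|+O(\varepsilon R).$$
Summing over the at most $2m/R$ batches and adding (3) gives $td(\sigma,\tau)\le m+2k+O(\varepsilon m)$. ∎

## 4 Lower bounds for the transposition distance

For an even permutation $\theta$ of $X$, put $\|\theta\|=(|X|-C_{odd}(\theta))/2$. This is the least number of 3-cycles whose product is $\theta$ [11]. In particular, $bp(s)=\|p_t\bar s\|$.

By applying transpositions to the plane permutation $(\bar s,\gamma)$, Chen and Reidys [4] proved that
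$$td(s)\ge\frac12\max_{\gamma}\ \max_{F\in\{C,\,C_{odd},\,C_{ev}\}}|F(p_t\bar s\gamma)-F(\gamma)|,\tag{6}$$
where $\gamma$ ranges over the permutations of $[n]^*$. They evaluated the maximum for $F=C$ and left open whether the other two statistics give more than $bp(s)$.

**Proposition 1.** *The right-hand side of (6) equals $bp(s)$.*

*Proof.* Multiplication by a 3-cycle replaces at most three cycles by at most three others. It preserves the parities of $C$ and $C_{odd}$, and hence that of $C_{ev}$. So it changes each statistic by at most two. Since $p_t\bar s$ is a product of $bp(s)$ 3-cycles, the right-hand side of (6) is at most $bp(s)$. This value is attained when $\gamma$ is the identity and $F=C_{odd}$. ∎

To go further, we restrict the intermediate permutations.

**Definition 3.** For $1\le L\le N$, let $td_L(s)$ be the least length of a scenario from $\bar s$ to $\hat e_n$ in which no permutation has a cycle of length less than $L$.

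We have
$$bp(s)=td_1(s)\le td_2(s)\le\dots\le td_N(s)=td(s).$$
The point of the next theorem is that the value of $L$ needed for a given accuracy depends neither on $s$ nor on $n$.

**Theorem 2.** *For every permutation $s$ of $[n]$ and $2\le L\le N$,*
$$0\le td(s)-td_L(s)=O\!\left(\frac{N\log L}{L}+\frac{N}{(\log N)^{1/3}}\right).$$
*In particular, $td(s)-td_L(s)=O\big(N/(\log L)^{1/3}\big)$.*

*Proof.* Take a scenario realizing $m=td_L(s)$. By Lemma 1(a), $m\le td(s)\le N$. Each move creates at most three cycles, so at most $3N+1$ different cycles occur. Select each point independently with probability $(\ln L)/L$. A given cycle is missed with probability at most $1/L$. Adding one point from each missed cycle, we see that some set of at most $(N\ln L+3N+1)/L$ points anchors the scenario. Now apply Theorem 1. ∎

**Remark.** An error of order $N/L$ cannot be avoided. A palisade with $u$ components has $6u$ points, $bp=2u$ and $td\ge5u/2$, see [5, 13]. Replace each point, in both long cycles, by the same path of $L$ points. This preserves $td$ by Lemma 1(c). A shortest unrestricted scenario lifts to one whose cycles all have length at least $L$. Hence $td-td_L\ge u/2=N/(12L)$.

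## 5 Tightness of the Bafna–Pevzner bound

In this section, we construct anchored scenarios of the least possible length. The *union* of two permutations of $X$ is the digraph formed by the edges of both.

**Lemma 6.** *Let $\mu,\mu'$ be permutations of $X$ such that $\theta=\mu^{-1}\mu'$ is even. If $Z$ meets every directed cycle of their union, then $Z$ anchors a scenario of length $\|\theta\|$ from $\mu$ to $\mu'$.*

*Proof.* Choose a function $w$ that vanishes on $Z$, is positive elsewhere, and increases strictly along all edges of the union inside $X\setminus Z$. Call a pair $x\to y$ *rising* if $y\in Z$ or $w(x)<w(y)$. All edges of $\mu$ and $\mu'$ are rising, and $Z$ anchors every permutation whose edges are rising. Keeping $w$ fixed, we prove by induction on $\|\theta\|$ that any two such permutations of equal parity are joined as required.

Suppose $\theta$ has a cycle of length at least three. Let $c$ minimize $w$ on this cycle, and put $b=\theta^{-1}(c)$, $a=\theta^{-1}(b)$ and $t=(a\ b\ c)$. Then
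$$\mu t(a)=\mu'(a),\qquad\mu t(b)=\mu'(b),\qquad\mu t(c)=\mu(a).$$
The first two edges are rising. So is the third, because $a\to\mu(a)$ is rising and $w(c)\le w(a)$. In $t^{-1}\theta$ the points $a,b$ are fixed and the cycle is shorter by two. Thus $\|t^{-1}\theta\|=\|\theta\|-1$, and induction applies.

Otherwise $\theta$ is a product of an even number of disjoint 2-cycles. If it is not the identity, take two of them and note that
$$(a\ b)(c\ d)=(a\ b\ c)(b\ c\ d)=(a\ b\ c)^{-1}(a\ c\ d).$$
By Lemma 1(b), some $\psi$ supported on $Z$ makes $\psi\mu$ a long cycle. One of the two 3-cycles $t=(a\ b\ c)^{\pm1}$ agrees with it. Then $Z$ anchors $\psi\mu t$, and hence $\mu t$. One more move leads to $\mu\,(a\ b)(c\ d)$, whose edges all belong to $\mu$ or $\mu'$ and so are rising. These two moves decrease $\|\theta\|$ by two. ∎

**Definition 4.** Let $\Gamma(s)$ be the union of $\bar s$ and $\hat e_n$. Thus each entry points to the entry in the next position and to the next value, both taken cyclically. Let $f_g(s)$ be the least size of a set meeting all directed cycles of $\Gamma(s)$ of length at most $g$.

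For instance, a factor $x+1,\,x$ of $s$ gives a directed cycle of length two. A maximal collection of disjoint directed cycles of length at most $g$ has between $f_g(s)/g$ and $f_g(s)$ members.

**Theorem 3.** *For every permutation $s$ of $[n]$ and every $g\ge1$,*
$$bp(s)\le td(s)\le bp(s)+2f_g(s)+O\!\left(\frac N{\sqrt g}+\frac N{(\log N)^{1/3}}\right).$$

*Proof.* Since $td(s)\le N$, we may assume that $g$ is large. Call an edge *foreign* if it does not belong to $\Gamma(s)$.

We first describe a scenario of length $bp(s)$ in which every permutation has at most four foreign edges. Treat the cycles of $\bar s^{-1}\hat e_n$ one at a time, with the even cycles in consecutive pairs. For the cycle $(x_1\ \cdots\ x_\ell)$, apply
$$(x_1\ x_2\ x_3),\quad(x_3\ x_4\ x_5),\quad\dots$$
The product of these moves up to $x_j$ is $(x_1\ \cdots\ x_j)$. At that stage, the only edge leaving $\{x_1,\dots,x_\ell\}$ that can be foreign is the one leaving $x_j$. An odd cycle is completed in this way, while an even cycle leaves the 2-cycle $(x_{\ell-1}\ x_\ell)$ to be done. After each pair of even cycles, complete the two remaining 2-cycles by two moves on their four points.

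Put $M=\lceil\sqrt g\rceil$. Let $\lambda_0=\bar s,\lambda_1,\dots,\lambda_q=\hat e_n$ consist of every $M$th permutation of this scenario and the last one, so that $q\le N/M+1$. Let $Z_1$ consist of a set realizing $f_g(s)$, the point $0$, and the tails of all foreign edges of the $\lambda_j$. Then $|Z_1|\le f_g(s)+4q+1$.

Let $U_j$ be the union of $\lambda_{j-1}$ and $\lambda_j$. A directed cycle of $U_j$ avoiding $Z_1$ lies in $\Gamma(s)$, and so has length greater than $g$. We count such cycles.

The permutations $\lambda_{j-1}$ and $\lambda_j$ differ at no more than $3M$ points. A cycle of $U_j$ meeting these points is determined by which of them it visits and by which edge it leaves each. There are thus at most $27^M$ such cycles. Every other cycle of $U_j$ is a cycle of $\lambda_{j-1}$, so it occurs in $U_{j-1}$ or, for $j=1$, equals $\bar s$ and contains $0$. Altogether, at most $27^Mq$ different cycles of the $U_j$ avoid $Z_1$.

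Add each point to $Z_1$ independently with probability $4M/g$, and then add one point from each cycle still missed. The expected number of added points is at most
$$\frac{4MN}{g}+27^Mq\,e^{-4M}\le\frac{4MN}g+q.$$
Hence some set $Z$ of size at most $f_g(s)+O(N/\sqrt g+1)$ meets all directed cycles of all $U_j$.

By Lemma 6, $Z$ anchors a shortest scenario from $\lambda_{j-1}$ to $\lambda_j$ for each $j$. Their concatenation has length $bp(s)$, and Theorem 1 completes the proof. ∎

Letting first $n$ and then $g$ tend to infinity, we obtain:

**Corollary 1.** *Suppose a sequence of permutations satisfies $f_g(s)=o(n)$ for every fixed $g$. Then $td(s)=bp(s)+o(n)$. In particular, $td(s)\le n/2+o(n)$.*

No assumption is made here on the cycle type of $p_t\bar s$ or on the orientations of its cycles.

**Corollary 2.** *If $s$ has $d$ descents, then*
$$td(s)\le bp(s)+2(d+1)+O\!\left(\frac{bp(s)}{(\log(bp(s)+2))^{1/3}}\right).$$

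*Proof.* Let $Z$ consist of $0$ and the entries $a_{i+1}$ with $a_i>a_{i+1}$. Every edge of $\Gamma(s)$ not entering $Z$ leads to a larger value. So $Z$ meets every directed cycle, and we may apply Lemma 6 and Theorem 1. ∎

**Example 2.** After $j$ riffle shuffles, however they are performed, a deck has at most $2^j$ rising sequences. Equivalently, the inverse permutation has fewer than $2^j$ descents. Both $td$ and $bp$ are invariant under inversion. Thus, if $2^j=o(n)$, every such deck satisfies $td(s)=bp(s)+o(n)$.

## 6 The union of a permutation and its inverse

Corollary 1 has no converse. We show that short cycles, however numerous, can be harmless when a permutation is accompanied by its inverse.

For permutations $s$ of $[n]$ and $u$ of $[n']$, their *union* $s\uplus u$ is the word $s$, followed by $n+1$, followed by $u$ with all entries increased by $n+1$. This operation on words, which is different from the union of digraphs above, is the standard way of constructing candidates for the diameter. Cunha et al. [6] studied it for the special class of lonely permutations.

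**Theorem 4.** *For every permutation $s$ of $[n]$,*
$$n+1-C_{odd}(p_t\bar s)\le td(s\uplus s^{-1})\le n+1.$$

*Proof.* The cycles of $p_t\,\overline{s\uplus u}$ are those belonging to $s$ together with the shifted cycles belonging to $u$. Hence $bp$ is additive under unions. The lower bound follows since $bp(s^{-1})=bp(s)$.

Write $i'=i+n+1$ and $s^{-1}=b_1\cdots b_n$, so that
$$s\uplus s^{-1}=a_1\cdots a_n\ 0'\ b_1'\cdots b_n'.$$
For $0\le v\le n$, let $W_v$ be obtained from $a_1\cdots a_n0'$ by replacing each entry $a_i\le v$ by $i'$. We claim that at most $v$ transpositions lead to a word
$$1\,2\cdots v\ \ w_v\ \ b'_{v+1}\cdots b'_n,$$
where $w_v$ is a cyclic shift of $W_v$.

This is clear for $v=0$. If $w_{v-1}=P\,v\,Q$, exchange the blocks $P$ and $vQ$, doing nothing when $P$ is empty. The result has the required form with $w_v=Q\,P\,b_v'$, because $a_{b_v}=v$. Finally, $W_n=1'\cdots n'\,0'$, and at most one more transposition finishes the sorting. ∎

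**Corollary 3.** *Let $F$ be a lower bound for $td$ such that $F(s^{-1})=F(s)$ and $F(s\uplus u)\ge F(s)+F(u)$ for all $s,u$. Then $F(s)\le(n+1)/2$ for every permutation $s$ of $[n]$.*

*Proof.* We have $2F(s)\le F(s\uplus s^{-1})\le td(s\uplus s^{-1})\le n+1$. ∎

## 7 Conclusion

We have shown that a scenario of arbitrary 3-cycles with few anchors can be converted into transpositions at asymptotically no cost. To first order, the transposition distance is therefore determined by the requirement that no short cycle is ever created. If $\Gamma(s)$ has few disjoint short cycles, this requirement costs only $o(n)$ moves, and the Bafna–Pevzner bound is asymptotically exact.

Several questions remain. We give no efficient way of computing $td_L$ for $L>1$, and we do not know whether the error term of Theorem 1 can be reduced to $O(m^{1-\delta})$ for some $\delta>0$. Above all, it remains open whether the transposition diameter is $n/2+o(n)$. By Theorem 2, this is equivalent to $\max_s td_L(s)\le n/2+o(n)$ for each fixed $L$. By Corollary 3, no lower bound that is additive under unions and invariant under inversion can refute it.

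## References

1. M. A. Alekseyev, P. A. Pevzner, Multi-break rearrangements and chromosomal evolution, *Theoret. Comput. Sci.* 395 (2008), 193–202.
2. V. Bafna, P. A. Pevzner, Sorting by transpositions, *SIAM J. Discrete Math.* 11 (1998), 224–240.
3. L. Bulteau, G. Fertin, I. Rusu, Sorting by transpositions is difficult, *SIAM J. Discrete Math.* 26 (2012), 1148–1180.
4. R. X. F. Chen, C. M. Reidys, Plane permutations and applications to a result of Zagier–Stanley and distances of permutations, arXiv:1502.07674.
5. D. A. Christie, *Genome Rearrangement Problems*, Ph.D. thesis, University of Glasgow, 1998.
6. L. Cunha, L. Kowada, R. Hausen, C. de Figueiredo, Advancing the transposition distance and diameter through lonely permutations, *SIAM J. Discrete Math.* 27 (2013), 1682–1709.
7. I. Elias, T. Hartman, A 1.375-approximation algorithm for sorting by transpositions, *IEEE/ACM Trans. Comput. Biol. Bioinform.* 3 (2006), 369–379.
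8. P. Erdős, R. L. Graham, E. Szemerédi, On sparse graphs with dense long paths, *Comput. Math. Appl.* 1 (1975), 365–369.
9. H. Eriksson, K. Eriksson, J. Karlander, L. Svensson, J. Wästlund, Sorting a bridge hand, *Discrete Math.* 241 (2001), 289–300.
10. S. Hannenhalli, P. A. Pevzner, Transforming cabbage into turnip: polynomial algorithm for sorting signed permutations by reversals, *J. ACM* 46 (1999), 1–27.
11. C. Mira, J. Meidanis, Algebraic formalism for genome rearrangements (part 1), Technical Report, Institute of Computing, University of Campinas, 2005.
12. L. A. G. Silva, L. A. B. Kowada, N. R. Rocco, M. E. M. T. Walter, Twisted bracelets for sorting by transpositions: the transposition diameter of $S_{16}$, arXiv:2609.17493.
13. L. A. G. Silva, L. A. B. Kowada, M. E. M. T. Walter, A barrier for further approximating Sorting By Transpositions, arXiv:2304.13996.
14. L. G. Valiant, Graph-theoretic arguments in low-level complexity, in *Mathematical Foundations of Computer Science 1977*, Lecture Notes in Comput. Sci. 53, 162–176.
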